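\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Kfour}{K_4^{(3)}}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ex}{\operatorname{ex}}

\title{A Computer-Free Upper Bound for the Tur\'an Density of the Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, which can be checked entirely by hand, that
\[
  \pi(\Kfour)\;\le\;\frac{23}{40}\;=\;0.575 .
\]
This falls short of the computer-assisted bound $0.557789$ of Jeong,
Park, Im, Lee and Yang, and we do not obtain a simpler proof of their
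theorem. It improves the bound $0.593592\ldots$ of Chung and Lu, the
strongest we know of that needs no computer. The proof uses four sums
of squares and one inequality checked on $23$ graphs with five
vertices. We also show that no argument of the same kind can give a
bound below $0.57$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$3$-graph} is a hypergraph whose edges have three vertices, and
the \emph{tetrahedron} $\Kfour$ is the $3$-graph formed by all four
triples of a four-element set. Write $\ex(n,\Kfour)$ for the largest
number of edges in a $\Kfour$-free $3$-graph with $n$ vertices. In 1941,
Tur\'an \cite{Turan} raised the problem of determining this number, and
with it the Tur\'an density
\[
  \pi(\Kfour)\;=\;\lim_{n\to\infty}\frac{\ex(n,\Kfour)}{\binom n3}.
\]
He conjectured that the density is $5/9$.

The lower bound comes from splitting the vertices into three balanced
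classes, arranged in a cycle. A triple is an edge if it is a transversal,
or if two of its vertices share a class and the third lies in the next
class. Many other examples with the same density are known, through the
work of Brown \cite{Brown}, Kostochka \cite{Kostochka} and Fon-der-Flaass
\cite{FdF}.

Some variants have been settled. Razborov \cite{Razborov2010} proved the
conjecture for $3$-graphs in which no four vertices span exactly one
edge, and the uniform Tur\'an density of $\Kfour$ was recently shown to
be $1/2$ \cite{Kielak,Bucic}. Keevash \cite{Keevash} surveys the earlier
literature.

For the original problem, Chung and Lu \cite{ChungLu} sharpened a bound
of Giraud to
\[
  \pi(\Kfour)\le\frac{3+\sqrt{17}}{12}=0.593592\ldots.
\]
All later improvements known to us rely on a computer. Flag algebras
\cite{Razborov2007} on six vertices give $0.561666$
\cite{Razborov2010,BaberTalbot}, and Baber \cite{Baber} lowered this to
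$0.5615$. Jeong, Park, Im, Lee and Yang \cite{JPILY} then proved
\begin{equation}\label{eq:target}
  \pi(\Kfour)\le\frac{14993367693127837}{26880000000000000}<0.557789 .
\end{equation}
Their certificate has $780$ squares and is checked on $1{,}295{,}600$
seven-vertex $3$-graphs. A further flag-algebra bound of $0.55733$ is
reported in \cite{JLM}.

Our aim was a simpler proof of \eqref{eq:target}. \emph{We have not
achieved this.} What we prove is the following weaker bound.

\begin{theorem}[main bound]\label{thm:main}
Every $\Kfour$-free $3$-graph on $n$ vertices has at most $23n^3/240$
edges. In particular,
\[
  \pi(\Kfour)\;\le\;\frac{23}{40}\;=\;0.575 .
\]
\end{theorem}

This covers about $52\%$ of the distance from the Chung--Lu bound to
\eqref{eq:target}, and leaves a shortfall of about $0.0172$.

To prove Theorem~\ref{thm:main}, we sample five vertices and record the
missing triples as an ordinary graph on five points. This graph has no
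isolated vertex, so there are only $23$ possibilities for it. We then
bound its number of edges from below by $17/4$ plus four terms of
nonnegative expectation. The argument uses no limit objects and no
properties of extremal $3$-graphs. The only outside fact it needs is the
number of graphs on four and on five vertices.

The method is not new. Averaging squares over a set of roots is
Razborov's flag-algebra method \cite{Razborov2007}, applied to this
problem in \cite{Razborov2010}. Sampling with replacement, encoding
triples of a five-set by their complementary pairs, and splitting a
quadratic form by symmetry are standard devices. Our contribution is an
explicit certificate small enough to check by hand, together with an
example showing that it is close to the best possible on five vertices.
The underlying semidefinite program is small, and its numerical value may
well be known to users of flag-algebra software.

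\paragraph{Organization.}
Section~\ref{sec:prelim} introduces the random graph and the nonnegative
terms. Section~\ref{sec:cert} states a certificate criterion and uses it
to prove Theorem~\ref{thm:main}. Section~\ref{sec:limit}, which is not
needed for that proof, explains why the method cannot reach
\eqref{eq:target}. Appendix~\ref{app:data} lists the counts behind every
entry of the certificate.

\section{Preliminaries}\label{sec:prelim}

Let $[5]=\{1,\dots,5\}$, and let $\G$ be the set of graphs on $[5]$ with
no isolated vertex. For $\Gamma\in\G$, we write $e(\Gamma)$ for the
number of edges, $N(u)$ for the neighborhood of $u$, and $d(u)=|N(u)|$.

\subsection{The graph of missing triples}\label{sec:graph}

Fix a $\Kfour$-free $3$-graph $G$ on $n\ge1$ vertices. Choose
$x_1,\dots,x_5\in V(G)$ independently and uniformly, allowing
repetitions. Define a random graph $\Gamma_G$ on $[5]$ by
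\[
  uv\in E(\Gamma_G)
  \quad\Longleftrightarrow\quad
  \{x_w : w\in[5]\setminus\{u,v\}\}\notin E(G).
\]
A set with fewer than three elements is never an edge of $G$.

\begin{lemma}\label{lem:graph}
We always have $\Gamma_G\in\G$, and
\[
  \E\,e(\Gamma_G)=10\left(1-\frac{6|E(G)|}{n^3}\right).
\]
\end{lemma}
\begin{proof}
Suppose that $u$ is isolated. Then any three of the four samples $x_w$
with $w\ne u$ form an edge of $G$. These four samples are therefore
distinct and span a tetrahedron, a contradiction. For the expectation,
three independent samples form an edge with probability $6|E(G)|/n^3$,
and $[5]$ has ten pairs.
\end{proof}

\subsection{Conditional independence}\label{sec:indep}

Given a graph on $[5]$ and distinct vertices $u,v$, put
\[
  W=[5]\setminus\{u,v\},\qquad
  N_u=N(u)\cap W,\qquad N_v=N(v)\cap W .
\]
Let $\varepsilon=1$ if $uv$ is an edge and $\varepsilon=0$ otherwise.
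Thus $d(u)=|N_u|+\varepsilon$ and $d(v)=|N_v|+\varepsilon$.

\begin{lemma}\label{lem:square}
For all distinct $u,v\in[5]$ and every function
$f\colon\{0,1\}\times2^W\to\R$, the random graph $\Gamma_G$ satisfies
\begin{equation}\label{eq:square}
  \E\bigl[f(\varepsilon,N_u)\,f(\varepsilon,N_v)\bigr]\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Condition on the three samples $x_w$ with $w\in W$. This determines
$\varepsilon$. For $z\in V(G)$, let
\[
  L(z)=\bigl\{w\in W:\ \{z\}\cup\{x_{w'}:w'\in W\setminus\{w\}\}
       \notin E(G)\bigr\}.
\]
Since $[5]\setminus\{u,w\}=\{v\}\cup(W\setminus\{w\})$, we have
$N_u=L(x_v)$, and likewise $N_v=L(x_u)$. The samples $x_u,x_v$ remain
independent and uniform under the conditioning. Hence the conditional
expectation of the product is
\[
  \Bigl(\frac1n\sum_{z\in V(G)}f(\varepsilon,L(z))\Bigr)^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Three quadratic forms}\label{sec:forms}

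For a pair $uv$, define
\[
  \kappa(uv)=3\,|N_u\cap N_v|-|N_u|\,|N_v| .
\]
For $a=(a_1,a_2,a_3,a_4)\in\R^4$ and $\Gamma\in\G$, define the following
sums over unordered pairs of distinct vertices:
\begin{align*}
  D_a(\Gamma)&=\sum_{uv\in E(\Gamma)}a_{d(u)}a_{d(v)},\\
  C^0_a(\Gamma)&=\sum_{uv\notin E(\Gamma)}a_{d(u)}a_{d(v)}\,\kappa(uv),\\
  C^1_a(\Gamma)&=\sum_{uv\in E(\Gamma)}a_{d(u)}a_{d(v)}\,\kappa(uv).
\end{align*}

\begin{lemma}\label{lem:forms}
For every $a\in\R^4$, each of $D_a(\Gamma_G)$, $C^0_a(\Gamma_G)$ and
$C^1_a(\Gamma_G)$ has nonnegative expectation.
\end{lemma}
\begin{proof}
It suffices to treat the contribution of one pair $uv$. For $D_a$, apply
Lemma~\ref{lem:square} with $f(\varepsilon,A)=\varepsilon\,a_{|A|+1}$.

For $C^\eta_a$ with $\eta\in\{0,1\}$, set $a_0=0$ and define, for each
$w\in W$,
\[
  f_w(\varepsilon,A)=\one[\varepsilon=\eta]\;a_{|A|+\eta}\,
     \bigl(3\cdot\one[w\in A]-|A|\bigr).
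\]
Because $|W|=3$, any $A,B\subseteq W$ satisfy
\[
  \sum_{w\in W}\bigl(3\cdot\one[w\in A]-|A|\bigr)
               \bigl(3\cdot\one[w\in B]-|B|\bigr)
  =9|A\cap B|-3|A||B| .
\]
So the contribution of $uv$ to $C^\eta_a$ equals
$\frac13\sum_{w\in W}f_w(\varepsilon,N_u)f_w(\varepsilon,N_v)$, and
Lemma~\ref{lem:square} applies to each summand.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:cert}

We first reduce the theorem to an inequality on $\G$, and then verify
that inequality.

\subsection{Certificate criterion}\label{sec:criterion}

A \emph{certificate of value $c$} is a nonnegative linear combination
$U$ of forms $D_a$, $C^0_a$ and $C^1_a$, with arbitrary vectors $a$,
such that
\[
  e(\Gamma)-U(\Gamma)\ge c\qquad\text{for every }\Gamma\in\G .
\]

\begin{proposition}\label{prop:criterion}
If there is a certificate of value $c$, then every $\Kfour$-free
$3$-graph $G$ on $n$ vertices satisfies
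$|E(G)|\le(1-c/10)\,n^3/6$.
\end{proposition}
\begin{proof}
Lemmas~\ref{lem:graph} and~\ref{lem:forms} give
\[
  10\left(1-\frac{6|E(G)|}{n^3}\right)
  =\E\,e(\Gamma_G)\ge c+\E\,U(\Gamma_G)\ge c .\qedhere
\]
\end{proof}

\subsection{The five-vertex certificate}\label{sec:five}

We use the four forms
\[
  U_1=D_{(13,1,-8,-15)},\qquad
  U_2=D_{(6,-7,6,0)},\qquad
  U_3=C^0_{(3,5,0,0)},\qquad
  U_4=C^1_{(0,1,2,0)},
\]
and put
\[
  \Phi=9000\,e-23\,U_1-94\,U_2-144\,U_3-250\,U_4 .
\]

\begin{table}[t]
\centering
\caption{The members of $\G$ up to isomorphism, and the values of the
certificate. The smallest entry in the last column is $38250$.}
\label{tab:cert}
\small
\begin{tabular}{@{}rlcrrrrrr@{}}
\toprule
no. & edges & degrees & $e$ & $U_1$ & $U_2$ & $U_3$ & $U_4$ & $\Phi$\\
\midrule
1 & 12, 23, 45 & 21111 & 3 & $195$ & $-48$ & $-78$ & $0$ & $38259$\\
\addlinespace
2 & 12, 13, 23, 45 & 22211 & 4 & $172$ & $183$ & $-180$ & $6$ & $39262$\\
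3 & 12, 13, 14, 15 & 41111 & 4 & $-780$ & $0$ & $108$ & $0$ & $38388$\\
4 & 12, 23, 34, 45 & 22211 & 4 & $28$ & $14$ & $-64$ & $-2$ & $43756$\\
5 & 12, 13, 14, 45 & 32111 & 4 & $-203$ & $-12$ & $30$ & $-4$ & $38477$\\
\addlinespace
6 & 12, 23, 34, 45, 15 & 22222 & 5 & $5$ & $245$ & $-125$ & $-5$ & $41105$\\
7 & 12, 13, 23, 14, 25 & 33211 & 5 & $-160$ & $24$ & $21$ & $0$ & $43400$\\
8 & 12, 13, 14, 15, 23 & 42211 & 5 & $-419$ & $49$ & $78$ & $2$ & $38299$\\
9 & 12, 13, 23, 14, 45 & 32221 & 5 & $-10$ & $-119$ & $-110$ & $2$ & $71756$\\
10 & 12, 23, 34, 14, 15 & 32221 & 5 & $-118$ & $50$ & $50$ & $-10$ & $38314$\\
\addlinespace
11 & 12, 23, 34, 14, 15, 25 & 33222 & 6 & $33$ & $-83$ & $-50$ & $-9$ & $70493$\\
12 & 13, 14, 15, 23, 24, 25 & 33222 & 6 & $-48$ & $-252$ & $150$ & $-24$ & $63192$\\
13 & 12, 13, 14, 15, 23, 45 & 42222 & 6 & $-58$ & $98$ & $-100$ & $4$ & $59522$\\
14 & 12, 13, 14, 15, 23, 24 & 43221 & 6 & $-121$ & $-84$ & $80$ & $4$ & $52159$\\
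15 & 12, 13, 14, 23, 24, 35 & 33321 & 6 & $72$ & $60$ & $-30$ & $4$ & $50024$\\
\addlinespace
16 & all but 34, 35, 45 & 44222 & 7 & $135$ & $0$ & $150$ & $0$ & $38295$\\
17 & all but 24, 25, 35 & 43322 & 7 & $258$ & $-48$ & $-25$ & $0$ & $65178$\\
18 & all but 25, 35, 45 & 43331 & 7 & $357$ & $108$ & $0$ & $24$ & $38637$\\
19 & all but 12, 23, 45 & 33332 & 7 & $304$ & $96$ & $0$ & $-16$ & $50984$\\
\addlinespace
20 & all but 12, 34 & 43333 & 8 & $736$ & $144$ & $0$ & $-16$ & $45536$\\
21 & all but 12, 13 & 44332 & 8 & $739$ & $36$ & $0$ & $8$ & $49619$\\
22 & all but 12 & 44433 & 9 & $1395$ & $0$ & $0$ & $0$ & $48915$\\
23 & all & 44444 & 10 & $2250$ & $0$ & $0$ & $0$ & $38250$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}\label{prop:five}
Every $\Gamma\in\G$ satisfies $\Phi(\Gamma)\ge38250$. Consequently,
\[
  U=\frac{23U_1+94U_2+144U_3+250U_4}{9000}
\]
is a certificate of value $17/4$.
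\end{proposition}
\begin{proof}
Up to isomorphism, there are $34$ graphs on five vertices and $11$ on
four \cite{Atlas}. Deleting an isolated vertex gives a bijection between
the five-vertex classes that have one and the four-vertex classes.
Hence $\G$ has $34-11=23$ isomorphism classes.

Table~\ref{tab:cert} lists $23$ members of $\G$. Their degree sequences
are distinct except for the pairs numbered $(2,4)$, $(9,10)$ and
$(11,12)$. In each of these pairs, only the first graph contains a
triangle. The list is therefore complete.

The function $\Phi$ is invariant under isomorphism. The table gives its
value on each class, computed from the counts in Appendix~\ref{app:data}.
Every value is at least $38250=9000\cdot17/4$.
\end{proof}

Taking $c=17/4$ in Proposition~\ref{prop:criterion} gives
$|E(G)|\le\frac{23}{40}\cdot\frac{n^3}{6}$, which proves
Theorem~\ref{thm:main}.

\section{The limit of five-vertex certificates}\label{sec:limit}

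One could try to improve Theorem~\ref{thm:main} by using other functions
$f$ in Lemma~\ref{lem:square}. One could also use the asymptotic
regularity of extremal $3$-graphs, as is done in \cite{Baber,JPILY}.
The pairs $12$ and $34$ correspond to two triples sharing only the sample
$x_5$, so for a regular $3$-graph $G$ the graph $\Gamma=\Gamma_G$
satisfies
\begin{equation}\label{eq:regular}
  \Prob\bigl(12,34\in E(\Gamma)\bigr)=\Prob\bigl(12\in E(\Gamma)\bigr)^2 .
\end{equation}
Together, these two additions can gain at most $0.005$.

\begin{proposition}\label{prop:limit}
There is a random graph $\Gamma\in\G$, with distribution invariant under
relabeling, that satisfies \eqref{eq:regular}, satisfies
\eqref{eq:square} for all $u,v$ and $f$, and has $\E\,e(\Gamma)=4.3$.
\end{proposition}
\begin{proof}
Choose graph number $1,2,3,6,16$ or $23$ of Table~\ref{tab:cert} with
respective weights
\[
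  864,\quad160,\quad535,\quad54,\quad304,\quad83,
\]
whose sum is $2000$, and relabel it uniformly at random. These graphs
have $3,4,4,5,7,10$ edges, so $\E\,e(\Gamma)=8600/2000=4.3$. They contain
$2,3,0,5,6,15$ of the $15$ pairs of disjoint edges of $K_5$. The left
side of \eqref{eq:regular} is thus $5547/30000=0.43^2$, as required.

For \eqref{eq:square}, fix $\eta\in\{0,1\}$. We must show that the
symmetric bilinear form
\[
  B_\eta(g,g')=\E\bigl[\one[\varepsilon=\eta]\,g(N_u)\,g'(N_v)\bigr]
\]
on functions $2^W\to\R$ is positive semidefinite. Write $g=g_0+g_1$,
where $g_0$ is the average of $g$ over all permutations of $W$. Since
$B_\eta$ is invariant under these permutations, $B_\eta(g_0,g_1)=0$.

The value $g_0(A)$ depends only on $|A|$. Hence $B_\eta(g_0,g_0)$ is a
positive multiple of the quadratic form of the matrix $Y_\eta$ whose
$(i,j)$ entry is the weighted number of ordered pairs $(u,v)$ with
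$\varepsilon=\eta$, $|N_u|=i$ and $|N_v|=j$. Omitting zero rows and
columns, we find
\[
  Y_0=12\begin{pmatrix}1255&224\\224&197\end{pmatrix},
  \qquad
  Y_1=4\begin{pmatrix}512&432&535\\432&375&456\\535&456&567\end{pmatrix},
\]
with indices $1,2$ and $0,1,3$, respectively. Without the scalar factors,
the leading principal minors are $1255,\ 197059$ and
$512,\ 5376,\ 32025$. Both matrices are positive definite.

The function $g_1$ vanishes on $\varnothing$ and $W$, and sums to zero
over the sets of each size. So there are vectors $p^1,p^2\in\R^W$, each
with coordinate sum zero, such that $g_1(A)=\sum_{w\in A}p^{|A|}_w$
whenever $|A|\in\{1,2\}$. For a uniformly random permutation $\sigma$ of
$W$, the mean of $p^i_{\sigma(w)}p^j_{\sigma(w')}$ is
$\langle p^i,p^j\rangle/3$ if $w=w'$, and $-\langle p^i,p^j\rangle/6$
otherwise. If $|A|=i$ and $|A'|=j$ with $i,j\in\{1,2\}$, the mean of
$g_1(\sigma A)g_1(\sigma A')$ is therefore
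\[
  \tfrac16\bigl(3|A\cap A'|-ij\bigr)\langle p^i,p^j\rangle .
\]
It follows that $B_\eta(g_1,g_1)$ is a positive multiple of
$\sum_{i,j\in\{1,2\}}(X_\eta)_{ij}\langle p^i,p^j\rangle$, where $X_\eta$
is defined like $Y_\eta$ but with each pair counted $\kappa(uv)$ times.
Table~\ref{tab:counts} gives
\[
  X_0=12\begin{pmatrix}782&-448\\-448&259\end{pmatrix},
  \qquad
  X_1=\begin{pmatrix}1380&0\\0&0\end{pmatrix}.
\]
Since $782\cdot259-448^2=1834>0$, both matrices are positive
semidefinite, and so $B_\eta(g_1,g_1)\ge0$.
\end{proof}

We do not claim that this random graph comes from a $3$-graph. It does
satisfy every constraint available to the method, so those constraints
cannot imply $\E\,e(\Gamma_G)>4.3$. The best upper bound on
$\pi(\Kfour)$ that they yield thus lies between $0.57$ and $0.575$, and a
short proof of \eqref{eq:target} would need a further ingredient.

\paragraph{AI disclosure.}
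This paper was written by an AI model. No solver or other software was
run to find or check the certificate, and the proof has not been
formalized.

\appendix
\section{Certificate data and verification}\label{app:data}

The \emph{degree type} of a pair $uv$ is the unordered pair of values
$d(u),d(v)$. For each graph in Table~\ref{tab:cert},
Table~\ref{tab:counts} records the number of edges of each degree type,
followed by the sums of $\kappa$ that enter $U_3$ and $U_4$. Each value
$U_i$ is the scalar product of that graph's row with the coefficient row
for $U_i$ at the bottom of the table.

\begin{table}[ht]
\centering
\caption{Counts by degree type. Blank entries are zero.}
\label{tab:counts}
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}r|rrrrrrrrrr|rrr|rrr@{}}
\hline
 & \multicolumn{10}{c|}{number of edges}
 & \multicolumn{3}{c|}{$\sum\kappa$, non-edges}
 & \multicolumn{3}{c}{$\sum\kappa$, edges}\\
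no. & 1,1 & 1,2 & 1,3 & 1,4 & 2,2 & 2,3 & 2,4 & 3,3 & 3,4 & 4,4
 & 1,1 & 1,2 & 2,2 & 2,2 & 2,3 & 3,3\\
\hline
1  &1&2& & & & & & & &  &$-2$&$-4$&     &    &     &    \\
2  &1& & & &3& & & & &  &    &$-12$&    &6   &     &    \\
3  & & & &4& & & & & &  &12  &    &     &    &     &    \\
4  & &2& & &2& & & & &  &$-1$&$-2$&$-1$ &$-2$&     &    \\
5  & &1&2& & &1& & & &  &    &2   &     &    &$-2$ &    \\
6  & & & & &5& & & & &  &    &    &$-5$ &$-5$&     &    \\
7  & & &2& & &2& &1& &  &$-1$&2   &     &    &2    &$-1$\\
8  & & & &2&1& &2& & &  &2   &4   &     &2   &     &    \\
9  & &1& & &1&3& & & &  &    &$-4$&$-2$ &2   &     &    \\
10 & & &1& &2&2& & & &  &    &    &2    &$-2$&$-4$ &    \\
11 & & & & &1&4& &1& &  &    &    &$-2$ &$-1$&$-2$ &$-1$\\
12 & & & & & &6& & & &  &    &    &6    &    &$-12$&    \\
13 & & & & &2& &4& & &  &    &    &$-4$ &4   &     &    \\
14 & & & &1& &2&2& &1&  &    &2   &2    &    &2    &    \\
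15 & & &1& & &2& &3& &  &    &$-2$&     &    &2    &    \\
16 & & & & & & &6& & &1 &    &    &6    &    &     &    \\
17 & & & & & &2&2&1&2&  &    &    &$-1$ &    &2    &$-1$\\
18 & & & &1& & & &3&3&  &    &    &     &    &     &6   \\
19 & & & & & &2& &5& &  &    &    &     &    &$-4$ &$-2$\\
20 & & & & & & & &4&4&  &    &    &     &    &     &$-4$\\
21 & & & & & & &2&1&4&1 &    &    &     &    &     &2   \\
22 & & & & & & & & &6&3 &    &    &     &    &     &    \\
23 & & & & & & & & & &10&    &    &     &    &     &    \\
\hline
$U_1$&169&13&$-104$&$-195$&1&$-8$&$-15$&64&120&225& & & & & & \\
$U_2$&36&$-42$&36& &49&$-42$& &36& & & & & & & & \\
$U_3$& & & & & & & & & & &9&15&25& & & \\
$U_4$& & & & & & & & & & & & & &1&2&4\\
\hline
\end{tabular}
\end{table}

As an example, graph $10$ is the cycle $1234$ with the pendant edge $15$.
Its vertices $1,\dots,5$ have degrees $3,2,2,2,1$. It has one edge of
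type $1{,}3$, two of type $2{,}2$ and two of type $2{,}3$, so
\[
  U_1=-104+2-16=-118,\qquad U_2=36+98-84=50 .
\]
On its non-edges, $\kappa(13)=0$, $\kappa(24)=2$,
$\kappa(25)=\kappa(45)=1$ and $\kappa(35)=-2$. On the edges relevant to
$U_4$, we have $\kappa(23)=\kappa(34)=-1$ and $\kappa(12)=\kappa(14)=-2$.
Thus
\[
  U_3=15\,(1+1-2)+25\cdot2=50,\qquad U_4=-2+2\cdot(-4)=-10,
\]
and $\Phi=45000+2714-4700-7200+2500=38314$.

\end{document}
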